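# A short proof of the Marchenko–Pastur law for linear codes, with rate $\sqrt{\log n/n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Tarokh and Xiong proved that the spectrum of the Gram matrix of random codewords from a linear code of length $n$ and dual distance at least 5 converges to the Marchenko–Pastur law at rate $n^{-1/4}$. We give a short, elementary and self-contained proof. It consists of one counting argument for the characteristic polynomial, one Fourier series, and Markov's inequality. It also improves the rate to $\sqrt{\log n/n}$, with explicit constants.

## 1. Introduction

Let $\mathcal C\subseteq\mathbb F_q^n$ be a linear code, and let $\psi$ be a nontrivial additive character of $\mathbb F_q$, applied to vectors coordinatewise. Let $1\le p<n$ and $y=p/n$. Choose $c_1,\dots,c_p\in\mathcal C$ independently and uniformly, and let $\Phi$ be the $p\times n$ matrix with rows $\psi(c_i)$. Since $\psi$ is a homomorphism, the rows are uniform on $\psi(\mathcal C)$.

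Let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of $\frac1n\Phi\Phi^*$, and let $\mu$ be their empirical distribution. The Marchenko–Pastur law is
$$
d\rho(x)=\frac{\sqrt{(b-x)(x-a)}}{2\pi xy}\,\mathbf 1_{[a,b]}(x)\,dx,\qquad a=(1-\sqrt y)^2,\quad b=(1+\sqrt y)^2 .
$$
Put
$$
\Delta=\sup_{t\in\mathbb R}\big|\mu((-\infty,t])-\rho((-\infty,t])\big| .
$$

### Previous results

Babadi and Tarokh [1] proved convergence to $\rho$ for binary codes of large dual distance $d^\perp$. Xia and Xiong [12] showed by the moment method that $d^\perp\ge5$ suffices, with rate $\log\log n/\log n$ for the expected distribution. The best rate I know of is the following, which is also the one used in the 2026 paper [2].

> **Theorem (Chan, Tarokh and Xiong [3]).** Fix $y\in(0,1)$ and $\varepsilon,D>0$. For all large $n$, all codes with $d^\perp\ge5$ and all intervals $\mathbf I\subseteq\mathbb R$,
> $$\mathbb P\big(|\mu(\mathbf I)-\rho(\mathbf I)|>n^{-1/4+\varepsilon}\big)\le n^{-D}.$$

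Their proof, the only one I know of, derives an approximate equation for the Stieltjes transform from resolvent identities, interlacing and a martingale variance bound. It then applies a stability lemma imported from the theory of local laws, McDiarmid's inequality and the Helffer–Sjöstrand formula.

Two general results for dependent entries are related, but neither gives this theorem. Yaskov's short proof [13] gives no rate. O'Rourke's theorem [9] gives at best $n^{-1/22}$ for the expected distribution.

### What is new

**Theorem 1.** *If $d^\perp\ge5$, then for all $1\le p<n$ and all $s>0$,*
$$
\mathbb P(\Delta\ge s)\le 11p^2e^{-ps^2/16}.
$$

Every interval satisfies $|\mu(\mathbf I)-\rho(\mathbf I)|\le2\Delta$. Taking $s=\frac12n^{-1/4}$ therefore gives
$$
\mathbb P\Big(\sup_{\mathbf I}|\mu(\mathbf I)-\rho(\mathbf I)|\ge n^{-1/4}\Big)\le 11n^2e^{-y\sqrt n/64}.
$$
This implies the theorem of [3] at full strength, uniformly in the code and the field. A smaller $s$ gives more: with probability at least $1-11n^{-D}$,
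$$
\Delta\le4\sqrt{(D+2)\log n/p}.
$$
So the exponent $1/4$ improves to $1/2$.

The main contribution is the proof, which uses none of the tools listed above. Its only inputs are the Cauchy–Binet formula, Stirling's bound, the inequalities of Jensen and Markov, and basic Fourier series. It is organized around a single number:
$$
A=\frac1{p!\,n!}\int_0^\infty P(u)^2\,u^{n-p}e^{-u}\,du,\qquad\text{where}\quad P(u)=\prod_{j=1}^p(u-n\lambda_j).
$$

**Lemma 2.** *If $d^\perp\ge5$, then $\mathbb EA\le(p+1)(p+2)/2$.*

**Lemma 3.** *For arbitrary real numbers $\lambda_1,\dots,\lambda_p$, we have $\Delta\le4\sqrt{\log(2+3A)/p}$.*

*Proof of Theorem 1.* The two lemmas give $\mathbb E\,e^{p\Delta^2/16}\le2+3\,\mathbb EA\le11p^2$. Apply Markov's inequality. $\square$

### Sources of the ideas

The expansion (3) below is an instance of the classical relation between characteristic and matching polynomials (see Godsil and Gutman [6]). Kösters [8] computed the second moment of the characteristic polynomial of a sample covariance matrix with independent entries, where only four moments of the entries matter. Han and Song [7] recently used second moments of determinants, in a different way, for non-Hermitian spectra.

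Lemma 3 is a weighted version of the Erdős–Turán theorem on zeros of polynomials [5]. Its proof is modelled on Soundararajan's [11]. No result from these papers is assumed below.

## 2. Proof of Lemma 2

The code enters only through the following fact. For $c$ uniform in $\mathcal C$,
$$
\mathbb E\,\psi(v\cdot c)=0\quad\text{for every nonzero }v\in\mathbb F_q^n\text{ of Hamming weight at most }4. \tag{1}
$$
Indeed, such a $v$ is not in $\mathcal C^\perp$, so $v\cdot c$ is uniform in $\mathbb F_q$.

**Step 1: Laguerre polynomials.** Put $\alpha=n-p$. The monic Laguerre polynomials are
$$
L_m(u)=\sum_{j=0}^m(-1)^j\binom mj\binom{m+\alpha}j\,j!\;u^{m-j}.
$$
By Leibniz's rule, $u^\alpha e^{-u}L_m(u)=(-d/du)^m(u^{m+\alpha}e^{-u})$. Integrating by parts $m$ times gives the usual orthogonality relations:
$$
\int_0^\infty L_\ell L_m\,u^\alpha e^{-u}\,du=\begin{cases}0,&\ell<m,\\ m!\,(m+\alpha)!,&\ell=m.\end{cases} \tag{2}
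$$

**Step 2: expanding $P$.** A *pair of size $m$* consists of two injections $f,g:I\to\{1,\dots,n\}$ with the same image, where $I$ is an $m$-element subset of $\{1,\dots,p\}$. Its weight is
$$
w(f,g)=\operatorname{sgn}(f^{-1}g)\prod_{i\in I}\Phi_{i,f(i)}\overline{\Phi_{i,g(i)}} .
$$
The empty pair has weight 1.

Since $P$ is the characteristic polynomial of $\Phi\Phi^*$, the Cauchy–Binet formula shows that its coefficient of $u^{p-m}$ is $(-1)^m\sum_{|I|=|J|=m}|\det\Phi_{I,J}|^2$. Expanding the minors, this is $(-1)^m$ times the total weight of the pairs of size $m$.

Call a pair *reduced* if $f(i)\ne g(i)$ for all $i\in I$. Deleting from a pair all rows $i$ with $f(i)=g(i)$ leaves a reduced pair. The weight does not change, because all entries of $\Phi$ have modulus 1 and fixed points do not affect the sign.

Conversely, a reduced pair of size $k$ arises from exactly $\binom{p-k}j\binom{n-k}j\,j!$ pairs of size $k+j$: choose $j$ unused rows, $j$ unused columns, and a bijection between them. Up to sign, these numbers are the coefficients of $L_{p-k}$. So if $Z_k$ is the total weight of the reduced pairs of size $k$, then
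$$
P=\sum_{k=0}^p(-1)^kZ_kL_{p-k}. \tag{3}
$$
By (2),
$$
A=\sum_{k=0}^p\frac{(p-k)!\,(n-k)!}{p!\,n!}\,|Z_k|^2. \tag{4}
$$

**Step 3: the second moment of $Z_k$.** Let $e_1,\dots,e_n$ be the standard basis of $\mathbb F_q^n$. A reduced pair has weight $\pm\prod_{i=1}^p\psi(v_i\cdot c_i)$, where $v_i=e_{f(i)}-e_{g(i)}$ for $i\in I$ and $v_i=0$ otherwise. For two reduced pairs, independence of the rows gives
$$
\mathbb E\,w(f,g)\overline{w(f',g')}=\pm\prod_{i=1}^p\mathbb E\,\psi\big((v_i-v_i')\cdot c_i\big).
$$
By (1), this vanishes unless $v_i=v_i'$ for all $i$, in which case it is $\pm1$. Comparing supports, that case requires $I'=I$ and $\{f'(i),g'(i)\}=\{f(i),g(i)\}$ for all $i\in I$.

Fix $(f,g)$ and let $\sigma=f^{-1}g$, a permutation of $I$ without fixed points. Let $(f',g')$ be as just described. If $f'(i)=g(i)=f(\sigma(i))$, then injectivity of $f'$ gives $f'(\sigma(i))\ne f(\sigma(i))$, and so $f'(\sigma(i))=g(\sigma(i))$. Thus on each cycle of $\sigma$, the pair $(f',g')$ equals either $(f,g)$ or $(g,f)$. This leaves at most $2^{\operatorname{cyc}(\sigma)}$ choices for $(f',g')$, where $\operatorname{cyc}$ counts cycles.

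The pair $(f,g)$ is determined by $f$ and $\sigma$, and there are $\binom pk\frac{n!}{(n-k)!}$ choices for $f$. Also
$$
\sum_{\sigma\in S_k}2^{\operatorname{cyc}(\sigma)}=2\cdot3\cdots(k+1),
$$
because the $m$-th element either starts a new cycle or is inserted after one of the $m-1$ earlier elements. Hence
$$
\mathbb E|Z_k|^2\le\binom pk\frac{n!}{(n-k)!}\,(k+1)!=(k+1)\,\frac{p!\,n!}{(p-k)!\,(n-k)!}.
$$
Substituting in (4) gives $\mathbb EA\le\sum_{k=0}^p(k+1)=(p+1)(p+2)/2$. $\square$

## 3. Proof of Lemma 3

Write
$$
r=\sqrt y,\qquad \delta=\sqrt{\log(2+3A)/p},\qquad \langle h\rangle=\frac1\pi\int_0^\pi h(\theta)\,d\theta .
$$

**Step 1: passing to the circle.** The function
$$
x(\theta)=1+r^2-2r\cos\theta=|1-re^{i\theta}|^2
$$
increases from $a$ to $b$ on $[0,\pi]$. Choose $\theta_j\in[0,\pi]$ so that $x(\theta_j)$ is the point of $[a,b]$ nearest to $\lambda_j$. On the circle $\mathbb R/2\pi\mathbb Z$, let $\tilde\mu$ be the empirical distribution of the $2p$ points $\pm\theta_j$, and let
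$$
d\tilde\rho=\frac{\sin^2\theta}{\pi\,x(\theta)}\,d\theta .
$$
Substitution shows that $x(\cdot)$ maps $\tilde\rho$ to $\rho$. The density of $\tilde\rho$ is at most $1/\pi$, since $x(\theta)=(r-\cos\theta)^2+\sin^2\theta$.

As $\rho$ has no atoms and is supported on $[a,b]$, the supremum defining $\Delta$ may be restricted to $t\in[a,b)$. For $t=x(\varphi)$ with $0\le\varphi<\pi$, we have $\lambda_j\le t$ if and only if $\theta_j\le\varphi$. So it suffices to prove that
$$
\tilde\mu(\Gamma)\le\tilde\rho(\Gamma)+4\delta\quad\text{for every arc }\Gamma. \tag{5}
$$
The matching lower bound follows by taking the complementary arc.

Let $\mu_k=\int\cos k\theta\,d\tilde\mu$ and $\rho_k=\int\cos k\theta\,d\tilde\rho$. Use the identities
$$
\frac{\sin\theta}{x(\theta)}=\sum_{j\ge1}r^{j-1}\sin j\theta,\qquad 2\sin\theta\cos k\theta=\sin(k+1)\theta-\sin(k-1)\theta .
$$
They give $2\rho_1=r$, and $2\rho_k=r^k-r^{k-2}$ for $k\ge2$. Since $p=nr^2$, this says
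$$
2p\,\rho_k=(p-n)r^k+nr\,\mathbf 1_{k=1}\qquad(k\ge1). \tag{6}
$$

**Step 2: a Fourier series.** Define
$$
W(\theta)=x(\theta)^{n-p}\,e^{2nr\cos\theta}\prod_{j=1}^p(2\cos\theta-2\cos\theta_j)^2 .
$$
For $0\le s\le1$ we have, in $L^2$,
$$
\log|1-se^{i\theta}|^2=-2\sum_{k\ge1}\frac{s^k}{k}\cos k\theta .
$$
By this and (6), the first two factors of $W$ contribute $4p\sum_k\rho_k\cos(k\theta)/k$ to $\log W$. Since $|2\cos\theta-2\cos\theta_j|=|1-e^{i(\theta-\theta_j)}|\,|1-e^{i(\theta+\theta_j)}|$, the product contributes $-4p\sum_k\mu_k\cos(k\theta)/k$. Therefore
$$
\log W(\theta)=-4p\sum_{k\ge1}\frac{\mu_k-\rho_k}{k}\cos k\theta . \tag{7}
$$

**Step 3: bounding the coefficients.** In the integral defining $A$, keep only $u\in[na,nb]$ and substitute $u=nx(\theta)$, so that $du=2\sqrt{np}\,\sin\theta\,d\theta$. By the choice of $\theta_j$,
$$
|u-n\lambda_j|\ge n|x(\theta)-x(\theta_j)|=\sqrt{np}\,|2\cos\theta-2\cos\theta_j| .
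$$
With Stirling's bound $m!\le e\,m^{m+1/2}e^{-m}$, we obtain
$$
A\ge2\pi\,\frac{n^{n+1/2}e^{-n}}{n!}\,\frac{p^{p+1/2}e^{-p}}{p!}\,\langle W\sin\theta\rangle\ge\frac{2\pi}{e^2}\langle W\sin\theta\rangle\ge\frac23\langle W\sin\theta\rangle .
$$
Write $\log^+=\max(\log,0)$. On $(0,\pi)$ we have $\log^+W\le\log(1+W\sin\theta)-\log\sin\theta$, and $\langle\log\sin\theta\rangle=-\log2$. By Jensen's inequality,
$$
\langle\log^+W\rangle\le\log\big(2+2\langle W\sin\theta\rangle\big)\le\log(2+3A)=p\delta^2 .
$$
The series (7) has no constant term, so $\langle|\log W|\rangle=2\langle\log^+W\rangle\le2p\delta^2$. Reading off its $k$-th coefficient gives
$$
|\mu_k-\rho_k|=\frac{k}{2p}\,\big|\langle\cos k\theta\,\log W\rangle\big|\le k\delta^2 . \tag{8}
$$

**Step 4: smoothing.** Let $\kappa$ be the law, modulo $2\pi$, of the sum of two independent uniform variables on $[-\delta,\delta]$. The signed measure $(\tilde\mu-\tilde\rho)*\kappa$ is even and has total mass zero. Its density is the absolutely convergent series
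$$
\frac1\pi\sum_{k\ge1}(\mu_k-\rho_k)\Big(\frac{\sin k\delta}{k\delta}\Big)^2\cos k\theta .
$$
The integral of $\cos k\theta$ over an arc is at most $2/k$ in absolute value. By (8), this signed measure therefore gives every arc mass at most
$$
\frac{2\delta^2}\pi\sum_{k\ge1}\min\{1,(k\delta)^{-2}\}\le\frac{2\delta^2}\pi\int_0^\infty\min\{1,(t\delta)^{-2}\}\,dt=\frac{4\delta}\pi .
$$
Let $\Gamma_h$ be the closed $h$-neighbourhood of an arc $\Gamma$. It is again an arc, possibly the whole circle. Convolution with $\kappa$ moves mass a distance at most $2\delta$, so
$$
\tilde\mu(\Gamma)\le(\tilde\mu*\kappa)(\Gamma_{2\delta})\le(\tilde\rho*\kappa)(\Gamma_{2\delta})+\frac{4\delta}\pi\le\tilde\rho(\Gamma_{4\delta})+\frac{4\delta}\pi\le\tilde\rho(\Gamma)+\frac{12\delta}\pi .
$$
The last step holds because $\Gamma_{4\delta}\setminus\Gamma$ has length at most $8\delta$ and $\tilde\rho$ has density at most $1/\pi$. Since $12/\pi<4$, this proves (5). $\square$

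## 4. Remarks

1. The proof shows where the threshold $d^\perp\ge5$ comes from. Each monomial of $P$ involves at most two entries of any row, so each monomial of $P^2$ involves at most four.

2. Only independence of the rows and property (1) were used. Theorem 1 therefore holds whenever $c_1,\dots,c_p$ are independent and each has uniform, 4-wise independent coordinates. This includes uniformly chosen words from nonlinear codes of dual distance at least 5, since such codes are orthogonal arrays of strength 4 (Delsarte [4]). That extension was suggested in [3, Remark 3].

3. For independent entries the rate is $n^{-1+\varepsilon}$ [10]. I do not claim that the exponent $1/2$ is optimal for codes.

## References

[1] B. Babadi and V. Tarokh, Spectral distribution of random matrices from binary linear block codes, *IEEE Trans. Inform. Theory* 57 (2011), 3955–3962.

[2] C. H. Chan, On the group randomness of 0-1 real sequences from binary linear codes, arXiv:2607.05418 (2026).

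[3] C. H. Chan, V. Tarokh and M. Xiong, Convergence rate of empirical spectral distribution of random matrices from linear codes, *IEEE Trans. Inform. Theory* 67 (2021); arXiv:1902.08428.

[4] P. Delsarte, Four fundamental parameters of a code and their combinatorial significance, *Information and Control* 23 (1973), 407–438.

[5] P. Erdős and P. Turán, On the distribution of roots of polynomials, *Ann. of Math.* 51 (1950), 105–119.

[6] C. D. Godsil and I. Gutman, On the theory of the matching polynomial, *J. Graph Theory* 5 (1981), 137–144.

[7] Y. Han and Z. Song, A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices, arXiv:2611.25547 (2026).

[8] H. Kösters, Characteristic polynomials of sample covariance matrices, arXiv:0906.2763; and Characteristic polynomials of sample covariance matrices: the non-square case, arXiv:0912.2956.

[9] S. O'Rourke, A note on the Marchenko–Pastur law for a class of random matrices with dependent entries, arXiv:1201.3554.

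[10] N. S. Pillai and J. Yin, Universality of covariance matrices, arXiv:1110.2501.

[11] K. Soundararajan, Equidistribution of zeros of polynomials, *Amer. Math. Monthly* 126 (2019); arXiv:1802.06506.

[12] J. Xia and M. Xiong, On a question of Babadi and Tarokh, *IEEE Trans. Inform. Theory* 60 (2014), 7355–7367.

[13] P. Yaskov, A short proof of the Marchenko–Pastur theorem, arXiv:1506.04922.
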